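\documentclass[letterpaper]{jpconf}
\usepackage{amsmath}
\def\beq{\begin{equation}}
\def\eeq{\end{equation}}
\newcommand{\cA}{{\cal A}}
\newcommand{\cQ}{{\cal Q}}
\newcommand{\cR}{{\cal R}}
\newcommand{\Lt}{\tilde L}
\newcommand{\Str}{\mathrm{Str}}
\begin{document}
\title{Finite coupling corrections to the black hole - black string transition of maximal super Yang-Mills theory on a circle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the leading finite coupling correction to the spatial deconfinement transition of $1+1$ dimensional maximally supersymmetric Yang-Mills theory at large $N$, using its holographic dual. The transition has so far been located in the dual theory only at infinite coupling. We evaluate the tree level $\alpha'^3$ action of type IIA string theory on weakly non-uniform black strings and on localized black holes. In terms of the dimensionless temperature $t$ and coupling $\lambda'$, the Gregory - Laflamme point moves to $t\sqrt{\lambda'}=2.246\,(1-0.142\,t^3)$ and the first order transition to $t\sqrt{\lambda'}\simeq2.451\,(1-0.48\,t^3)$. Both temperatures decrease, and the range over which the confined phase can be supercooled narrows.
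\end{abstract}

\section{Introduction}
A black object in a space with a compact direction can either wrap that direction or be localized on it. Holography \cite{IMSY} turns the competition between these possibilities into a thermal phase transition of a gauge theory. For $D1$-branes on a circle, the Gregory - Laflamme (GL) instability \cite{GL} corresponds to the breaking of the spatial center symmetry of two dimensional maximal super Yang-Mills (SYM) theory \cite{AMMW,HO04}.

Catterall, Joseph and Wiseman found evidence for this transition on the lattice, using the spatial Polyakov line as order parameter \cite{CJW}. (See \cite{lattice} for later work.) On the gravity side, Dias, Santos and Way constructed the competing solutions and located a first order transition \cite{DSW}. Its temperature and latent heat are now known very precisely \cite{AKM,CF}. These gravity results hold at infinite 't~Hooft coupling, whereas simulations are done at finite coupling.

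The first correction comes from the $\alpha'^3$ terms of the string effective action, including their Ramond-Ramond completion. Herderschee, Ivo, Lin and Wang recently obtained these terms \cite{HILW,HILW2}, building on \cite{GGV}, and applied them to the isolated $D0$-brane black hole. Higher derivative effects on the GL instability have been studied for Gauss-Bonnet gravity \cite{GB}. They have also been studied, by comparing entropies, for the $R^4$ term of M-theory, which is a $1/N^2$ effect \cite{Hyakutake}. We know of no calculation of the planar correction to the SYM transition.

In this paper we derive that correction, both for the GL point and for the first order transition. We assume the holographic duality and take the action of \cite{HILW} as input. The shift of the GL point is reduced exactly to integrals of the zero mode. For the first order transition we also use the small black hole expansion, through its first finite size term. The numbers below come from series and quadratures evaluated by hand.

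\section{Two dimensional super Yang-Mills and its gravity dual}
\subsection{The gauge theory on $T^2$}
Consider the 16 supercharge $SU(N)$ theory with 't~Hooft coupling $\lambda$ at temperature $T$. The spatial circle has length $L$ and periodic fermions. We send $N\to\infty$ first and define
\beq
t=TL~,\qquad \lambda'=\lambda L^2~.
\eeq
For $\lambda'\gg1$ and large $t\sqrt{\lambda'}$ the dominant phase is a uniform black string. Its spatial Polyakov line $P_x$ vanishes and its free energy is given by
\beq\label{Fu}
LF_u=-\frac{16\pi^{5/2}}{81}\frac{N^2t^3}{\sqrt{\lambda'}}~.
\eeq
At lower temperature a localized black hole, with $P_x\neq0$, takes over. At infinite coupling the transition temperature and latent heat are \cite{AKM}
\beq\label{known}
t_c\sqrt{\lambda'}=2.451118~,\qquad LQ_{\rm lat}=9.477387\,N^2/\lambda'^2~.
\eeq
The uniform phase remains metastable down to the GL temperature $t_{GL}$, where it acquires a static zero mode.

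\subsection{Black solutions on a circle}
Near the transition the appropriate description is type IIA theory with $N$ $D0$-branes on the T-dual circle, of length $\Lt=4\pi^2\alpha'/L$. Each phase is generated from a static ten dimensional vacuum metric \cite{AMMW,HO04,DSW}, in Euclidean form
\beq\label{seed}
ds^2=W^2d\tau^2+ds_9^2~,\qquad W\to1\ \hbox{at infinity}~.
\eeq
One adds a flat direction, boosts along it with rapidity $\xi$, and reduces. Let $T_v$, $S_v$ and $F_v$ be the temperature, entropy and free energy of (\ref{seed}). In the decoupling limit $\xi\to\infty$,
\beq\label{map}
\sinh\xi=\frac{T_v}{T}~,\qquad F=\mathop{\rm ext}_{T_v}\Big[F_v-\frac{\Theta}{2T_v^2}\Big]~,\qquad \Theta=T_v^3S_v~.
\eeq
Here $\Theta$ equals $T^2$ times the BPS mass of the $D0$-branes, so it is held fixed in the canonical ensemble. For the uniform string of radius $r_s$,
\beq\label{rs}
T_v=\frac{6}{4\pi r_s}~,\qquad F_v=\frac{T_vS_v}{6}=\frac{\Omega_7\Lt r_s^6}{16\pi G}~,\qquad F_u=-2F_v~,\qquad t\sqrt{\lambda'}=3\pi^{3/2}\frac{r_s^2}{\Lt^2}~.
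\eeq

\subsection{The $\alpha'^3$ term}
We use the following result, equations (3.5) and (3.7) of \cite{HILW}. Suppose a IIA background lifts to a Ricci-flat metric $g_{11}$ without four-form flux. Let ${\cal K}$ generate the M-theory circle and have unit norm at infinity. The tree level $\alpha'^3$ term of the Euclidean action is then
\beq\label{action}
\delta I=-\frac{\zeta(3)\alpha'^3}{384\cdot16\pi G}\int d^{10}x\sqrt{g_{11}}\,|{\cal K}|^{-3}\cQ~,\qquad
\cQ=\Str\big[(E-\cA^2)^3(E-9\cA^2)\big]~,
\eeq
where $E=-\frac14R_{MNPQ}J^{MN}J^{PQ}$, $\cA=\nabla_M{\cal K}_NJ^{MN}/2|{\cal K}|$, and the $J^{MN}$ are Lorentz generators. The supertrace runs over the fields and ghosts of eleven dimensional supergravity. In terms of $SO(10)$ representations it is
\beq\label{str}
\Str=\mathrm{tr}_{{\rm Sym}^2}+\mathrm{tr}_{\Lambda^3}-\mathrm{tr}_{\Lambda^2}-\mathrm{tr}_{{\bf 10}\otimes{\bf 16}}+2\,\mathrm{tr}_{\bf 16}-2\,\mathrm{tr}_{\bf 1}~.
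\eeq
It vanishes on products of fewer than eight generators, so operator ordering in $\cQ$ is immaterial.

To first order, the change of the free energy at fixed $T$ and $N$ is $T\delta I$ evaluated on the uncorrected solution \cite{GKT,HILW}. For the boosted metric (\ref{seed}) we have $|{\cal K}|^2=1+(1-W^2)\sinh^2\xi$. The tensor $\nabla{\cal K}$ is a boost of strength $|\nabla W|\sinh\xi$ in the plane spanned by time and $\nabla W$. Let $m$ be the Hermitian rotation generator of that plane. Taking $\xi\to\infty$ and using (\ref{map}) gives, for every phase,
\beq\label{master}
\delta F=-\frac{\zeta(3)}{384\cdot16\pi G}\Big(\frac{t\Lt}{4\pi^2T_v}\Big)^3\int d^9x\sqrt{g_9}\,\frac{W\,\cQ}{(1-W^2)^{3/2}}~,\qquad
\cA^2=\frac{|\nabla W|^2}{1-W^2}\,m^2~.
\eeq

\section{The $\alpha'^3$ term on inhomogeneous black solutions}
\subsection{Reduction of the supertrace}
Write $\cA^2=\nu m^2$ and $M_n=\Str[E^nm^{8-2n}]$. Then
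\beq\label{QM}
\cQ=M_4-12\nu M_3+30\nu^2M_2-28\nu^3M_1+9\nu^4M_0~.
\eeq
Suppose first that the curvature operator is diagonal in an orthonormal frame $e_0,\dots,e_9$, and that $m=m_{01}$ rotates the $01$ plane. The sectional curvatures form a symmetric matrix $K_{ab}$ with zero diagonal and zero row sums, and $E=\sum_{a<b}K_{ab}m_{ab}^2$. Define $K_{abc}=K_{ab}+K_{bc}+K_{ca}$ and $w=(1,-1,0,\dots,0)^T/\sqrt2$. The operators act as follows.
\begin{center}
\begin{tabular}{lll}
\hline
states & $E$ & $m^2$\\ \hline
$e_0\vee e_1$ & $2K_{01}$ & $4$\\
other $e_a\vee e_b$, $a\ne b$ & $2K_{ab}$ & $\chi_{01}$\\
span of the $e_a\vee e_a$ & $-2K$ & $4ww^T$\\
$e_a\wedge e_b$ & $-2K_{ab}$ & $\chi_{01}$\\
$e_a\wedge e_b\wedge e_c$ & $-2K_{abc}$ & $\chi_{01}$\\
span of the $e_a\otimes\Gamma_a s$, for each of 16 spinors $s$ & $-K$ & $\frac14+2ww^T$\\ \hline
\end{tabular}
\end{center}
Here $\chi_{01}$ is 1 if exactly one index lies in $\{0,1\}$, and 0 otherwise. On spinors and scalars $E=0$. Summing with the signs in (\ref{str}) gives
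\begin{align}
M_0&=\tfrac{315}{2}~,\qquad M_1=90K_{01}~,\qquad M_4=16\sum_{a<b<c}K_{abc}^4~,\nonumber\\
M_2&=48K_{01}^2-8\sum_{c\ge2}(K_{0c}-K_{1c})^2+4\sum_{a<b<c}\chi_{01}K_{abc}^2-\mathrm{tr}K^2~,\label{Mn}\\
M_3&=32K_{01}^3+16\sum_{c\ge2}(K_{0c}^3+K_{1c}^3)-8\sum_{a<b<c}\chi_{01}K_{abc}^3+4\,\mathrm{tr}K^3~.\nonumber
\end{align}
Our solutions have a round $S^7$, whose directions we label by $i,j$. The general diagonal Ricci-flat curvature with this symmetry is
\begin{align}
&K_{01}=21\Lambda~,\qquad K_{02},K_{12}=-21(p\pm q)~,\qquad K_{0i},K_{1i}=-3(\Lambda-p\mp q)~,\nonumber\\
&K_{2i}=6p~,\qquad K_{ij}=\Lambda-2p~.\label{K}
\end{align}

The ten dimensional Schwarzschild metric has $(\Lambda,p,q)=(\frac43,\frac16,0)$ and $\nu=\frac{49}{4}$, in units of $r_0^7/r^9$. Equation (\ref{Mn}) gives $(M_1,\dots,M_4)=(2520,\,43680,\,871920,\,26127360)$, and hence
\beq\label{Q0}
\cQ_0=-\frac{1633622445}{512}~,\qquad \frac{\nu\,\partial_\nu\cQ}{\cQ}\Big|_0=-\frac{5963300}{5186103}~.
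\eeq
The first number agrees with equation (A.6) of \cite{HILW}, which checks (\ref{Mn}).

The uniform string has $(\Lambda,p,q)=(1,0,0)$ and $\nu=9$, in units of $r_s^6/r^8$. We need the expansion about this point to second order. We must also allow off-diagonal components $R_{0102}=-7R_{1i2i}=21\omega$. A rotation of the $12$ plane through the angle $\omega$ removes them. To second order it shifts $(\Lambda,p,q)$ by $(1,\frac12,\frac12)\,\omega^2$ and replaces $m$ by $m_{01}\cos\omega-m_{02}\sin\omega$. The coefficient of $\omega^2$ in $M_n$ is therefore
\beq
\big(\partial_\Lambda+\tfrac12\partial_p-j\big)M_n+j(2j-1)\,\Str[E^nm_{01}^{2j-2}m_{02}^2]~,\qquad j=4-n~.
\eeq
By the table, the last supertrace equals $252$, $2688$ and $20160$ for $n=1,2,3$. With $\Lambda=1+\ell$ we obtain, to second order in $(\ell,p,q,\omega)$,
\begin{align}
M_1&=1890\Lambda~,\nonumber\\
M_2&=24696\Lambda^2-2016\Lambda p+8064p^2+6048q^2+15120\omega^2~,\nonumber\\
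M_3&=376992\Lambda^3-151200\Lambda^2p+662256p^2+244944q^2+698544\omega^2~,\nonumber\\
M_4&=9265536\Lambda^4-17224704\Lambda^3p+84768768p^2+7547904q^2+28449792\omega^2~.
\end{align}
Setting $\nu=9$ in (\ref{QM}),
\beq\label{Qexp}
-\frac{\cQ}{1512}=\frac{7585}{16}+2407\ell+3832p+4326\ell^2+15816\ell p-21720p^2+2784q^2+6780\omega^2~.
\eeq
The constant term is $\cQ_u=-1433565/2$. Inserting it in (\ref{master}) gives the correction for the uniform phase,
\beq\label{epsu}
\delta F_u=\varepsilon\,|F_u|~,\qquad \varepsilon=\frac{31857}{512}\,\zeta(3)\Big(\frac{t\Lt}{6\pi r_s}\Big)^3~.
\eeq

\subsection{The weakly non-uniform string}
Since (\ref{master}) depends explicitly on $W$, we use the coordinates of Harmark and Obers \cite{HO02}, in which $W$ is unperturbed. In units where the uniform string has $r_s=1$,
\beq\label{HO}
ds^2=f\,d\tau^2+e^{2a}\frac{dr^2}{f}+e^{2b}dv^2+r^2e^{2c}d\Omega_7^2~,\qquad b=a-7c~,\quad f=1-z~,\quad z=r^{-6}~.
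\eeq
The functions $a$ and $c$ depend on $r$ and $v$, and $v$ has period $L_v$. Regularity requires $a$ to take a constant value $a_h$ on the horizon. Then $T_v\propto e^{-a_h}$ and $T_vS_v\propto L_v$.

A prime denotes $r\partial_r$ and a dot denotes $\partial_v$. Define
\beq
U=1+c'~,\qquad B=b'/7~,\qquad z\sigma=e^{2a-2c}-fU^2-r^2e^{14c}\dot c^2~.
\eeq
In units of $e^{-2a}r^{-8}$ one has $\nu=9$ exactly, and $R_{0i0i}=-3U$, $R_{0202}=-21B$, $R_{ijij}=\sigma$. Comparison with (\ref{K}) gives
\beq\label{dict}
\ell=U+B-1=\frac{a'}{7}~,\qquad p=\frac{U+B-\sigma}{2}~,\qquad q=B-p~,\qquad \omega=\frac{re^{7c}\dot a}{7\sqrt f}~.
\eeq
The Einstein equations $R_{12}=R_{ii}=R_{22}=G_{11}=0$ read
\begin{align}
3z\dot a&=7f\big[\dot c'+U(\dot c-\dot a)-7B\dot c\big]~,\label{E1}\\
fU'+6U&=6e^{2a-2c}-r^2\partial_v(e^{14c}\dot c)~,\label{E2}\\
fB'+6B&=-r^2e^{14c}(\ddot a/7+\ddot c+8\dot c^2)~,\label{E3}\\
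3z(\sigma-U)&=(3z+7fU)B+r^2e^{14c}(\ddot c-\dot b\dot c+\dot c^2)~.\label{E4}
\end{align}
Following Gubser \cite{Gubser}, we expand in the amplitude $\eta$ of the zero mode,
\beq
a=7\sqrt2\,\eta\,h(r)\cos kv+\eta^2\bar a(r)+\dots~,\qquad c=\sqrt2\,\eta\,C(r)\cos kv+\eta^2\bar c(r)+\dots~.
\eeq
A subscript 1 denotes the coefficient of $\sqrt2\,\eta\cos kv$, and a bar denotes the $v$ average at order $\eta^2$. The $\cos2kv$ terms do not contribute to $\delta F$ at this order.

Put $P=7-4z$, $\kappa=k^2r^2$ and $u=C'$. At first order (\ref{E1})--(\ref{E3}) become
\beq\label{lin}
Ph=f(u+C)~,\qquad fu'+6u+(12-\kappa)C=84h~,\qquad fB_1'+6B_1=\kappa(h+C)~.
\eeq
The first order curvature perturbations are
\beq
\ell_1=h'~,\quad B_1=h'-u~,\quad \sigma_1=8h-2C~,\quad p_1=\tfrac12h'-4h+C~,\quad q_1=B_1-p_1~.
\eeq
Eliminating $h$ shows that $\psi=rC$ solves the Sturm-Liouville problem
\beq\label{SL}
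\Big(\frac{f\psi'}{r^8P^2}\Big)'+\frac{6+f}{r^8P^2}\,\psi=\frac{k^2}{r^6P^2}\,\psi~,\qquad \psi(1)=1~,\quad\psi(\infty)=0~.
\eeq
Its nodeless regular solution is the GL zero mode.

At second order let $Y=\bar\sigma-\bar U$. Averaging (\ref{E3}), (\ref{E4}) and (\ref{E2}) over $v$ gives a triangular system,
\begin{align}
f\bar B'+6\bar B&=2\kappa C(7h+3C)~,\label{Z1}\\
3zY&=P\bar B+7fB_1u-\kappa C(6C+7h)~,\label{Z2}\\
f(\bar U'-6\bar U)&=6(zY+\kappa C^2+fu^2)~.\label{Z3}
\end{align}
We require regularity at the horizon and $\bar U\to0$ at infinity. The unique solution, which can be verified with (\ref{lin}), is
\begin{align}
\bar B&=\frac{7\kappa C^2}{P}-\frac{72k^2z}{f}\,J(r)~,& J(r)&=\int_1^r\frac{\psi^2}{P^2}\frac{dr}{r^7}~,\label{Bbar}\\
\bar U&=6Cu-6r^6\int_r^\infty\frac{z^2V}{f}\frac{dr}{r}~,& V&=Y-6C(\sigma_1-u)~.\label{Ubar}
\end{align}
Finally, $\bar\ell=\bar U+\bar B$ and $\bar p=(\bar B-Y)/2$.

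\subsection{The Landau potential}
Eliminate all modes except the zero mode by their equations of motion, as in \cite{KS}. This gives a free energy $F(\eta)$, whose $\eta^2$ term vanishes at the GL point. The eliminated modes extremize the two derivative action. The $\alpha'^3$ correction to $F(\eta)$ is therefore (\ref{master}) evaluated on the configuration just found.

We first need the two derivative part. Suppose a vacuum solution has $W^2\simeq1-c_t/r^6$ and $g_{vv}\propto1+c_v/r^6$ at infinity. Its mass and $T_vS_v$ are proportional to $7c_t-c_v$ and $6c_t$, with a common factor \cite{charges}. Thus $F_v=\frac16T_vS_v(1-c_v/c_t)$. From (\ref{Bbar}),
\beq\label{chi}
c_v/c_t=\chi\eta^2~,\qquad \chi=168k^2J(\infty)~.
\eeq
At the critical temperature $T_v=T_*$, with $\Lt$ fixed, $F_v$ does not change at order $\eta^2$. Hence $T_vS_v$ changes by the factor $1+\chi\eta^2$. Since $S_v=-\partial F_v/\partial T_v$, near $T_*$ we have
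\beq
F_v(\eta)=F_v(0)\big[1-6\chi\eta^2\ln(T_v/T_*)\big]~.
\eeq
The Legendre transform (\ref{map}) leaves the $\eta^2$ term unchanged. Using (\ref{rs}),
\beq\label{L0}
F(\eta)=F_u+3|F_u|\,\chi\eta^2\ln(r_s/r_*)~,
\eeq
where $r_*=k\Lt/2\pi$ is the uncorrected critical radius.

We now turn to the correction. On (\ref{HO}), equation (\ref{master}) is proportional to
\beq
T_v^{-3}L_ve^{-6a_h}\int_1^\infty dr\,r^{-16}\,e^{-6(a-a_h)}\cQ~,
\eeq
averaged over $v$, with $\cQ$ given by (\ref{Qexp}). At fixed $\Lt$ we have $\Theta\propto T_v^{-4}(1+\chi\eta^2)$. Holding $\Theta$ fixed gives $T_v\propto1+\chi\eta^2/4$ and $L_v\propto T_v^{-2}$. The prefactor is then proportional to $T_v$, and
\beq\label{L1}
\delta F(\eta)=\varepsilon|F_u|\big[1+(\chi/4+\cR)\eta^2\big]~,
\eeq
where $\cR\eta^2$ is the relative change of the integral.

Define $\langle X\rangle=15\int_1^\infty X\,r^{-16}dr$. Integration by parts gives $\langle\bar a-\bar a(1)\rangle=\frac7{15}\langle\bar\ell\rangle$. Expanding the integrand, we find
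\begin{align}
\frac{7585}{16}\,\cR=\Big\langle&\frac{8637}{8}\bar\ell+3832\bar p+\frac{3344985}{8}h^2-42h(2407\ell_1+3832p_1)\nonumber\\
&+4326\ell_1^2+15816\ell_1p_1-21720p_1^2+2784q_1^2+6780\frac{\kappa h^2}{f}\Big\rangle~.\label{R}
\end{align}
The corrected GL point is where the $\eta^2$ terms of (\ref{L0}) and (\ref{L1}) cancel. Now $t\sqrt{\lambda'}\propto r_s^2$, and $t\Lt/6\pi r_s=t/3k$ at threshold. Therefore
\beq\label{GLexact}
t_{GL}\sqrt{\lambda'}=\frac{3k^2}{4\sqrt\pi}\big(1-\gamma_{GL}t^3\big)~,\qquad
\gamma_{GL}=\frac{10619\,\zeta(3)}{6912\,k^3}\Big(\frac14+\frac{\cR}{\chi}\Big)~.
\eeq
This formula is exact at order $\alpha'^3$. Every quantity in it is determined by (\ref{SL}).

\subsection{The localized black hole}
Consider a black hole of area radius $r_0\ll\Lt$, and now let $z=(r_0/r)^7$. Its images around the circle perturb it at order $\epsilon=2\zeta(7)(r_0/\Lt)^7$. The spherically symmetric part of this perturbation is a constant redshift \cite{small},
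\beq
W^2=(1-\epsilon)(1-z)~,\qquad T_v=\frac{7}{4\pi r_0}\Big(1-\frac\epsilon2\Big)~.
\eeq
The integrand of (\ref{master}) is a local scalar, so the higher multipoles average to zero at first order. The unperturbed radial integral is $\cQ_0\int_1^\infty r^{-35/2}dr$ in units $r_0=1$. The region $r\sim\Lt$ and beyond thus contributes at relative order $(r_0/\Lt)^{33/2}$, which is smaller than $\epsilon^2$.

The redshift multiplies $W$ by $1-\epsilon/2$, $1-W^2$ by $1+\epsilon(1/z-1)$, and $\nu$ by $1-\epsilon/z$. The mean of $1/z$ with weight $r^{-35/2}$ is $33/19$. By (\ref{Q0}), the integral is multiplied by
\beq
1+\epsilon\Big(-\frac12-\frac{21}{19}+\frac{33}{19}\cdot\frac{5963300}{5186103}\Big)=1+0.3919\,\epsilon~.
\eeq
Equating $\Theta$ to that of the uniform string gives
\beq
r_0=\bar r\,(1+\tfrac{3}{10}\epsilon)~,\qquad \bar r^5=\tfrac{135}{196}\,\Lt r_s^4~.
\eeq
The remaining factor $T_v^{-3}r_0$ in (\ref{master}) is then proportional to $\bar r^4(1+\frac{27}{10}\epsilon)$. We divide by (\ref{epsu}), using $\Omega_8/\Omega_7=32/35$, and obtain
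\beq\label{ratio}
\frac{\delta F_{\rm loc}}{\delta F_u}=\frac{10}{11}\cdot\frac{32}{35}\cdot\frac{216}{343}\,\frac{\cQ_0}{\cQ_u}\,\frac{\bar r^4}{\Lt r_s^3}\big[1+3.0919\,\epsilon+O(\epsilon^2)\big]~.
\eeq
For comparison, the two derivative free energy to the same order is
\beq\label{ratio0}
\frac{F_{\rm loc}}{F_u}=\frac87\,\frac{\bar r^7}{\Lt r_s^6}\big[1+\tfrac45\epsilon+O(\epsilon^2)\big]~.
\eeq

\section{Results}
\subsection{The Gregory - Laflamme temperature}
We expand in $\rho=6\ln r$. The last two equations of (\ref{lin}) give the Taylor coefficients of $C$ and $h$ recursively from $C(1)=1$ and $h(1)=0$. The first equation checks each order. The nearest singularities of the recursion are at $\rho=\pm2\pi i$.

At large $r$, $\psi$ is proportional to the Bessel solution $r^4K_3(kr)$, with corrections in powers of $z$. Including the leading corrections and matching logarithmic derivatives at $\rho=3$ gives $k^2=5.309$. This corresponds to $r_*/\Lt=0.3667$, close to the value $0.3664$ quoted in \cite{DSW}. At $\rho=1,2,\dots,6$ we find $\psi^2=0.9230$, $0.7691$, $0.560$, $0.344$, $0.170$, $0.065$. Simpson's rule on a finer grid gives
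\beq
\chi=\frac43k^2\int_0^1\psi^2\,d\Big(\frac{3z}{P}\Big)=\frac43k^2\times0.9401=6.655~.
\eeq

Table \ref{tab} lists the Taylor coefficients, including those that follow from (\ref{Z1}) and (\ref{Z2}). The weight in (\ref{R}) is concentrated near the horizon, and $\langle\rho^n\rangle=n!\,(2/5)^n$. Termwise integration gives asymptotic series whose terms decrease until $n$ is about $15$. We truncate them at $n=6$ or $7$. The integral in (\ref{Ubar}) is treated with Hurwitz zeta functions,
\beq
\langle\bar U-6Cu\rangle=-\frac53\sum_n n!\,V_n\big[\zeta(n+1,2)-\zeta(n+1,\tfrac72)\big]=0.786~.
\eeq

\begin{table}[h]
\caption{\label{tab}Coefficients of $\rho^n$, computed with $k^2=5.3089$.}
\begin{center}
\begin{tabular}{crrrrr}
\hline
$n$&$10^3C$&$10^3h$&$10^3\bar B/k^2$&$Y$&$V$\\ \hline
0&$1000$&$0$&$1000$&$-5.30890$&$0$\\
1&$-185.8639$&$-38.3944$&$-63.991$&$0.01081$&$-1.46929$\\
2&$-1.47129$&$2.55002$&$-25.336$&$-0.04354$&$-0.05400$\\
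3&$0.42317$&$0.57310$&$-3.576$&$-0.01027$&$0.00882$\\
4&$0.14586$&$0.04476$&$0.325$&$0.00054$&$0.00343$\\
5&$0.01288$&$-0.00567$&$0.166$&$0.00044$&$0.00018$\\
6&$-0.00133$&$-0.00148$&$0.010$&$0.00002$&$-0.00007$\\
7&$-0.00035$&$-0.00005$&$-0.003$&&\\ \hline
\end{tabular}
\end{center}
\end{table}

With $\langle\bar B\rangle=5.1248$, $\langle Y\rangle=-5.3216$ and $\langle Cu\rangle=-1.03512$, the averages in (\ref{R}) are
\begin{align}
\langle\bar\ell\rangle&=-0.300~,&\langle\bar p\rangle&=5.2232~,&\langle h^2\rangle&=0.0003767~,\nonumber\\
\langle h\ell_1\rangle&=0.002825~,&\langle hp_1\rangle&=-0.012365~,&\langle\ell_1^2\rangle&=0.04643~,\nonumber\\
\langle\ell_1p_1\rangle&=-0.18810~,&\langle p_1^2\rangle&=0.76646~,&\langle q_1^2\rangle&=0.00169~,\nonumber\\
\langle\kappa h^2/f\rangle&=0.00527~.
\end{align}
The right hand side of (\ref{R}) is $2172$, with a truncation error of order one. Thus $\cR=4.58$ and $\gamma_{GL}=0.142$, so that
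\beq\label{resGL}
\boxed{\;t_{GL}\sqrt{\lambda'}=2.246\,\big[1-0.142\,t^3+O(t^5)\big]\;}
\eeq
The remainder comes from the next tree level term, of order $\alpha'^5$.

The Bochner identity $\nabla\cdot(W^{-1}\nabla|\nabla W|^2)=2WR_{0a0b}R_{0a0b}$ on the spatial slice checks the second order solution and the series. With $\Pi=196h\ell_1-14\bar\ell$, its order $\eta^2$ part requires
\beq
9\langle\Pi'-22\Pi\rangle=126\Big\langle14\bar\ell+2\bar U-28h(7\ell_1+u)+7\ell_1^2+7B_1^2+u^2+14\frac{\kappa h^2}{f}\Big\rangle~.
\eeq
The series give $-1092.9$ for the left hand side and $-1093.1$ for the right hand side.

\subsection{The first order transition}
The transition occurs where the corrected free energies are equal. Since $T\partial_T(F_{\rm loc}-F_u)=Q_{\rm lat}$, its shift at order $\alpha'^3$ is
\beq\label{shift}
\frac{\delta t_c}{t_c}=-\varepsilon\,\frac{|F_u|}{Q_{\rm lat}}\Big(\frac{\delta F_{\rm loc}}{\delta F_u}-1\Big)~.
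\eeq
At the point (\ref{known}) we have $r_s/\Lt=0.38305$, $\bar r/\Lt=0.43075$ and $\epsilon=0.00555$. Equations (\ref{Fu}) and (\ref{epsu}) give $Q_{\rm lat}/|F_u|=0.18625$ and $\varepsilon=0.19869\,t^3$. Equation (\ref{ratio}) gives $\delta F_{\rm loc}/\delta F_u=1.4271\times1.0172=1.4516$. Hence
\beq\label{resc}
\boxed{\;t_c\sqrt{\lambda'}\simeq2.451\,\big[1-0.48\,t^3+O(t^5)\big]\;}
\eeq

The coefficient $0.48$ omits the $O(\epsilon^2)$ terms of (\ref{ratio}), which include tidal deformations. We have not computed or bounded them, but their size can be estimated from (\ref{ratio0}). That ratio must equal 1 at the transition, and the truncated series gives $0.9998$. The omitted terms there are about $4\%$ of the term of order $\epsilon$. The same proportion in (\ref{ratio}) would change the coefficient by about $0.001$. Even dropping the finite size term altogether changes it only to $0.46$. The remaining uncertainty could be removed by evaluating (\ref{master}) on the numerical solution of \cite{AKM}.

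\subsection{The phase diagram at finite coupling}
In terms of the coupling alone, our results are
\beq
t_c\simeq\frac{2.451}{\sqrt{\lambda'}}\Big(1-\frac{7.1}{\lambda'^{3/2}}\Big)~,\qquad
t_{GL}\simeq\frac{2.246}{\sqrt{\lambda'}}\Big(1-\frac{1.61}{\lambda'^{3/2}}\Big)~,\qquad
\frac{t_c}{t_{GL}}\simeq1.091\Big(1-\frac{5.5}{\lambda'^{3/2}}\Big)~.
\eeq
The stringy correction favors the phase with $P_x=0$. It lowers the first order transition more than it lowers the limit of metastability, so the supercooling window narrows.

On a rectangular lattice $t$ is the aspect ratio of the torus. Equation (\ref{resc}) therefore predicts how the critical value of $t\sqrt{\lambda'}$ depends on the shape of the lattice in the continuum, large $N$ limit. It lies below the supergravity value by about $0.8\%$ at $t=1/4$ and about $6\%$ at $t=1/2$. Taken literally, the two curves meet near $t=0.6$. Higher orders in $\alpha'$ may be important there, and our calculation does not decide whether the order of the transition changes.

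\end{document}
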